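# Sharp parameter ranges for multivariate disk convolutions and product formulas of type BC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rösler and Voit constructed disk hypergroups of rank $q$ for real $p>2q-1$. They left open whether the $BC_q$ Jacobi polynomials with multiplicity $(p-q-l,\frac12+l,1)$ have a positive product formula. We find the exact range of $p$ in their theorem. In rank two we extend the theorem to every real middle multiplicity $\theta\ge1$, again with the exact range. We show that the open question has a negative answer for all $q\ge2$ and $l>\frac12$. We also prove positive product formulas for $BC_2$ on a set of multiplicities with non-empty interior. This gives the conjectured product formula for Bessel functions of type $B_2$ when both multiplicities are at least $\frac12$.

## 1. Introduction

Let $q\ge2$, $\alpha,\beta>-1$ and $\theta>0$. For partitions $\lambda$ with at most $q$ parts, let $R_\lambda=R_\lambda^{(\alpha,\beta,\theta)}$ be the symmetric Jacobi polynomials for the weight
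$$\prod_j x_j^\beta(1-x_j)^\alpha\prod_{i<j}|x_i-x_j|^{2\theta}\qquad\text{on }[0,1]^q,\tag{1.1}$$
normalized by $R_\lambda(1,\dots,1)=1$. With $x_j=\cos^2t_j$ these are the Heckman–Opdam polynomials of type $BC_q$. The multiplicities of the short, long and middle roots are
$$k=(k_1,k_2,k_3)=(\alpha-\beta,\ \beta+\tfrac12,\ \theta).$$

The cone of [RV] and its disk functions are
$$X_q=\{(x,\zeta)\in([0,1]^q/S_q)\times\mathbb C:\ |\zeta|^2=x_1\cdots x_q\},\qquad \varphi_{\lambda,l}=\zeta^{(l)}R_\lambda^{(\alpha,|l|,\theta)}(x)\quad(l\in\mathbb Z).$$
Here $\zeta^{(l)}=\zeta^l$ for $l\ge0$ and $\zeta^{(l)}=\bar\zeta^{|l|}$ for $l<0$. In [RV], $\theta=1$ and $\alpha=p-q$. We study two properties.

**(P)** For all $x,y$ there is a probability measure $\mu_{x,y}$ on $[0,1]^q/S_q$ such that $R_\lambda(x)R_\lambda(y)=\int R_\lambda\,d\mu_{x,y}$ for all $\lambda$.

**(D)** The same holds for the functions $\varphi_{\lambda,l}$ on $X_q$.

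Taking $l=0$ shows that (D) implies (P) with $\beta=0$.

### Known results

In rank one, Gasper [G] determined when (P) holds, and Koornwinder [K] gave the explicit formula. In higher rank, apart from cases supplied by Gelfand pairs, the best results I know are these.

* Remling and Rösler [RR] proved (P) for $k=(\theta(p-q),\theta-\frac12,\theta)$, where $\theta\in\{\frac12,1,2\}$ and $p>2q-1$.
* Rösler and Voit [RV, Theorems 4.2 and 4.4] proved (D), with a hypergroup structure, for $\theta=1$ and $p>2q-1$. They left (P) open for $k=(p-q-l,\frac12+l,1)$ with $l>0$. Voit [V] has partial results for the non-compact analogue.
* Dunkl's Bessel functions are conjectured to have a positive product formula for all non-negative multiplicities [R1]. In type $B$, Rösler [R2] proved this for three one-parameter families.

In each rank, these positivity results for (P) and (D) lie on finitely many lines in parameter space.

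### New results

Let $\mathcal W=\{0,\theta,\dots,(q-1)\theta\}\cup((q-1)\theta,\infty)$ be the Wallach set.

**Theorem A.** *In every rank $q\ge2$, property (P) implies $k_1\in\mathcal W$ and $k_2\le k_3$.*

**Theorem B.**

1. *Let $\theta=1$ and $\alpha=p-q$. Then (D) holds if and only if $p\in\{q,\dots,2q-1\}\cup(2q-1,\infty)$.*
2. *Let $q=2$ and let $\theta\ge1$ be real. Then (D) holds if and only if $\alpha=0$ or $\alpha\ge\theta$.*

**Theorem C.** *Let $q=2$ and $k_2\ge\frac12$.*

1. *If $k_1=0$, then (P) holds if and only if $k_3\ge k_2$.*
2. *If $k_3\ge k_2+\frac12$, then (P) holds if and only if $k_1=0$ or $k_1\ge k_3$.*

*In all positive cases of Theorems B and C, $\delta_x*\delta_y=\mu_{x,y}$ defines a commutative hypergroup in the sense of Jewett [Je]. Its characters are the $\varphi_{\lambda,l}$, respectively the $R_\lambda$. Its Haar measure is (1.1); on $X_q$ one takes $\beta=0$ and a uniform phase of $\zeta$.*

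Theorems A and C(1) give the following for the question in [RV].

**Corollary D.** *Let $k=(p-q-l,\frac12+l,1)$ with $q\ge2$ and $p>q-1$. Then (P) fails whenever $l>\frac12$, in particular for every integer $l\geq1$. The bound $\frac12$ cannot be lowered in this statement, since (P) holds for $q=2$, $0\le l\le\frac12$, $p=2+l$.*

**Corollary E.** *Let $\mathcal J$ be the Dunkl–Bessel function of type $B_2$, with both multiplicities at least $\frac12$. For all $t,t'\in\mathbb R^2$ there is a probability measure $\mu$ such that*
$$\mathcal J(\xi,it)\,\mathcal J(\xi,it')=\int\mathcal J(\xi,it'')\,d\mu(t'')\qquad\text{for all }\xi\in\mathbb R^2.$$

I do not know whether the conditions of Theorem A are sufficient for all $k\ge0$. In particular, the question in [RV] remains open when $0<l\le\frac12$ and $p-q-l\in\mathcal W$, apart from the case in Corollary D.

The proofs use several known ideas. A Wallach obstruction for Sonine formulas appears in [RV2]. Recognizing a translation as a Markov operator that commutes with the Jacobi operator, and evaluating it at the identity, is the method of [CGL]. Raising $\alpha$ by a beta integral goes back to [K]. The link between the conformal Casimir operator and $BC_2$ is in [IS]. Section 6 was suggested by the quadratic transformation in [S].

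## 2. Preliminaries

Put $a=\alpha+1+(q-1)\theta$, $b=\beta+1+(q-1)\theta$, $N=a+b$ and $s_j=1-x_j$. The Jacobi operator is
$$L=\sum_j\Big[x_j(1-x_j)\partial_j^2+\big(\beta+1-(\alpha+\beta+2)x_j\big)\partial_j\Big]+2\theta\sum_{i\ne j}\frac{x_j(1-x_j)}{x_j-x_i}\,\partial_j .$$
It is triangular on the monomial symmetric polynomials $m_\lambda$ for the dominance order, and [HS]
$$LR_\lambda=-\varepsilon_\lambda R_\lambda,\qquad \varepsilon_\lambda=\sum_i\lambda_i\big(\lambda_i+N-1-2\theta(i-1)\big).$$
The numbers $\varepsilon_\lambda$ increase strictly in that order.

Let $P_\mu,Q_\mu$ be the Jack polynomials in Macdonald's two dual normalizations [M], with Jack parameter $1/\theta$. Put $c=q\theta$ and $[a]_\mu=\prod_i(a-(i-1)\theta)_{\mu_i}$. The binomial formula [OO, Propositions 2.1–2.3 and Remark 2.5] states that
$$R_\lambda=\sum_{\mu\subseteq\lambda}\frac{I_\mu(\lambda)\,Q_\mu(-s)}{[a]_\mu[c]_\mu}.\tag{2.1}$$
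Here $I_\mu$ is a symmetric polynomial in the squares $(\lambda_i+(q-i)\theta+\frac{\alpha+\beta+1}2)^2$, with top homogeneous part $P_\mu$. It depends on $\alpha,\beta$ only through $\alpha+\beta$. Moreover $I_\mu(\lambda)=0$ unless $\mu\subseteq\lambda$, and $I_\mu(\mu)\ne0$.

A *kernel* is a weakly continuous map $K$ from a compact metric space to the probability measures on another. Call it *regular* if the graph $\{(y,z):z\in\operatorname{supp}K(y)\}$ is closed. By compactness, compositions of regular kernels are regular. A kernel is also regular if its pull-back by a continuous surjection of compact spaces is regular.

**Lemma 2.1.**

1. *Let $K,K_0$ be kernels with compact targets $\mathcal Z,\mathcal Z_0$ in Euclidean spaces, and let $K_0$ be regular. Suppose that for a dense set of $y$, $K(y)$ is the image of some $K_0(t)$ under a polynomial map $F:\mathcal Z_0\to\mathcal Z$ of bounded degree. Then $K$ is regular.*
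2. *If (P) or (D) holds with a regular kernel $\mu_{x,y}$, then the hypergroup assertions above hold.*

*Proof.* (1) The pairs $(F,t)$ range over a compact set. By weak continuity, every $K(y)$ therefore has such a representation. If $y_n\to y$, pass to a subsequence with $(F_n,t_n)\to(F,t)$. Then $\operatorname{supp}K(y)=F(\operatorname{supp}K_0(t))$, and this set contains all limits of points of $\operatorname{supp}K(y_n)$.

(2) Write $\varphi_i$ for the functions, $o$ for the point where they all equal $1$, and $\omega$ for their orthogonality measure. The involution is $\zeta\mapsto\bar\zeta$ in case (D) and is trivial in case (P).

The span of the $\varphi_i$ is uniformly dense. So the algebraic axioms and the invariance of $\omega$ can be tested on the $\varphi_i$, where they are immediate. Characters of a compact commutative hypergroup are orthogonal, so there will be no others.

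It remains to check the two support axioms. Weak continuity makes the support lower semicontinuous, and regularity makes it upper semicontinuous. The graph of the supports is thus the support of $\mu_{x,y}(dz)\omega(dx)\omega(dy)$. This measure gives $\varphi_i(x)\varphi_j(y)\overline{\varphi_r(z)}$ the integral $\delta_{ir}\delta_{jr}\|\varphi_r\|^4$, so it is invariant under $(x,y,z)\mapsto(z,\bar y,x)$. Hence $o\in\operatorname{supp}\mu_{x,y}$ if and only if $x\in\operatorname{supp}\mu_{o,\bar y}=\{\bar y\}$. ∎

## 3. Proofs of Theorems A and B(1)

Assume (P).

### 3.1. The condition on $k_1$

Let $\bar e_r=e_r/\binom qr$ be the normalized elementary symmetric polynomials. Direct calculation gives
$$L\bar e_r(s)=r\big[(a-(r-1)\theta)\,\bar e_{r-1}(s)-(N-(r-1)\theta)\,\bar e_r(s)\big].\tag{3.1}$$
The same formula holds for $\bar e_r(x)$ with $b$ in place of $a$. Both families span the same space as the $R_{(1^r)}$, $0\le r\le q$.

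On this space define
$$T\bar e_r(x)=\frac{[b]_{(1^r)}}{[a]_{(1^r)}}\,\bar e_r(s).$$
Then $T$ commutes with $L$, and the value of $Tf$ at $x=\mathbf1$ is the value of $f$ at $x=\mathbf0$. Hence $TR_{(1^r)}=R_{(1^r)}(\mathbf0)R_{(1^r)}$, and so $\int f\,d\mu_{\mathbf0,\mathbf0}=(Tf)(\mathbf0)$.

Expand $\bar e_r(s)=\sum_j(-1)^j\binom rj\bar e_j(x)$. The Chu–Vandermonde sum gives
$$0\le\int\bar e_r(s)\,d\mu_{\mathbf0,\mathbf0}=\prod_{i=0}^{r-1}\frac{k_1-i\theta}{a-i\theta}\qquad(1\le r\le q).$$
The denominators are positive, so $k_1\in\mathcal W$.

### 3.2. The condition $k_2\le k_3$

Let $\Lambda_{u,v}$ be the linear functional that sends $R_\lambda$ to the product of its values at $s=(u,0,\dots,0)$ and $s=(v,0,\dots,0)$. For $u,v\in[0,1]$ it is a probability measure.

*Support.* Since $R_{(1^r)}$ is affine in each variable, the eigenvalue equation at $s=0$ shows that its value at $(v,0,\dots,0)$ is $1-\varepsilon_{(1^r)}v/(qa)$. So on the space of §3.1,
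$$\Lambda_{u,v}(f)=\Big(f+\frac v{qa}Lf\Big)\Big|_{s=(u,0,\dots,0)}.$$
By (3.1), $\Lambda_{u,v}(e_3(s))=0$ when $q\ge3$. Up to permutations, the measure therefore lives on the face $s_3=\dots=s_q=0$. In particular, it annihilates every $P_\mu(s)$ with more than two rows.

*Moments.* Expand $I_{(i)}I_{(j)}$ in the basis $I_\mu$. Only terms with $|\mu|\le i+j$ and $\mu_1\ge\max(i,j)$ occur. To see the second condition, evaluate at a minimal $\mu$ that occurs and violates it. Comparing coefficients of $I_\mu(\lambda)$ in (2.1) now gives
$$\Lambda_{u,v}(P_\mu(s))=[a]_\mu[c]_\mu\sum_{\substack{i,j\le\mu_1\\ i+j\ge|\mu|}}\gamma_{ij}^\mu\,\frac{u^iv^j}{(a)_i(c)_i(a)_j(c)_j}.\tag{3.2}$$
The $\gamma^\mu_{ij}$ depend only on $q$, $\theta$ and $\alpha+\beta$. By the support statement, they vanish if $\mu$ has more than two rows.

If $i+j=|\mu|$, then $\gamma^\mu_{ij}$ is the coefficient of $Q_\mu$ in $Q_{(i)}Q_{(j)}$. By the Cauchy identity, this is the coefficient of $s_1^is_2^j$ in $P_\mu$. Put
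$$A_n=\frac{(a-\theta)_n(c-\theta)_n}{(a)_n(c)_n}>0,\qquad \gamma_n=\gamma^{(n+1,n)}_{n+1,n+1}.$$
Then (3.2) gives
$$\Lambda_{1,1}(P_{(n,n)})=A_n,\qquad \Lambda_{1,1}(P_{(n+1,n)})=A_n\Big(2+\frac{\gamma_n}{(a+n)(c+n)}\Big).$$
Let $f_n=P_{(n,n)}-P_{(n+1,n)}+P_{(n+1,n+1)}$. On the face it equals $(s_1s_2)^n(1-s_1)(1-s_2)$. We obtain
$$\Lambda_{1,1}(f_n)=A_n\,\frac{\theta^2-\theta(a+c+2n)-\gamma_n}{(a+n)(c+n)}.\tag{3.3}$$

To find $\gamma_n$, move to $(\alpha',\beta')=(\alpha+\beta+1,-1)$. This does not change the $\gamma^\mu_{ij}$. Formula (2.1) still defines a basis $R'_\lambda$, and by continuity these are eigenfunctions of the corresponding operator $L'$.

Since $\beta'=-1$, the operator $L'$ preserves the ideal generated by $x_1\cdots x_q$. Now $R'_\lambda$ is proportional to $\prod_{\nu<\lambda}(L'+\varepsilon_\nu)m_\lambda(x)$. So the $R'_\lambda$ with $\lambda_q\ge1$ lie in this ideal, and by triangularity they span it. They vanish at $s=(1,0,\dots,0)$, so $\Lambda'_{1,1}$ annihilates the ideal.

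The difference $f_n-x_1\cdots x_q\,P_{(n,n)}(s)$ vanishes on the face. It is thus a combination of $P_\mu$ with more than two rows, and $\Lambda'_{1,1}$ annihilates it by (3.2). Therefore $\Lambda'_{1,1}(f_n)=0$. This says that the numerator in (3.3) vanishes when $a$ is replaced by $a+\beta+1$. Hence
$$\Lambda_{1,1}(f_n)=A_n\,\frac{\theta(\beta+1)}{(a+n)(c+n)}.\tag{3.4}$$

*The inequality.* For $s_1,s_2\in[0,1]$ and $w=s_1s_2$,
$$4w(1-s_1)(1-s_2)\le4w(1-\sqrt w)^2\le(1-w)^2.$$
Multiply by $w^n$ and integrate:
$$4\Lambda_{1,1}(f_{n+1})\le A_n-2A_{n+1}+A_{n+2}=A_n(r_n-r_{n+1}+r_nr_{n+1}),$$
where $r_n=1-A_{n+1}/A_n$. This is a rational function of $n$ with $r_n\sim2\theta/n$. Multiply by $n^2/A_n$, use (3.4), and let $n\to\infty$. The result is
$$4\theta(\beta+1)\le2\theta+4\theta^2,$$
that is, $k_2\le k_3$. Theorem A is proved. ∎

### 3.3. Theorem B(1)

Theorem A gives all the "only if" statements in Theorems B and C. For $p>2q-1$, property (D) is the theorem of [RV].

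For integers $p\ge2q$, their formula is an average over the matrices
$$g=\cos\underline t\;v\cos\underline t'-\sin\underline t\;w\sin\underline t',\qquad \underline t=\operatorname{diag}(t).$$
Here $v$ is Haar distributed in $SU(q)$, and $w$ is the $q\times q$ corner of an independent Haar matrix in $U(p)$. Up to a constant phase, the integrand is $(\det g)^{(l)}R_\lambda(\operatorname{spec}g^*g)$. It is a polynomial in $w,\bar w$ with coefficients rational in $p$.

For every integer $p\ge q$ one has $\mathbb E\,e^{\operatorname{tr}(w\Xi^*+\Xi w^*)}={}_0F_1(p;\Xi\Xi^*)$, the hypergeometric function of complex matrix argument [Ja]. So the moments of $w$ are given by the same rational functions of $p$ for all these integers. The product formula therefore holds for every integer $p\ge q$. Its kernel is regular by Lemma 2.1(1). ∎

From now on $q=2$.

## 4. Three operations on Minkowski space

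### 4.1. The Casimir operator

Let $d\ge5$ be an integer and put $\delta=(d-2)/2$. On $\mathbb R^{1,d-1}$ use the product $X\cdot Y=X_0Y_0-\sum_{i\ge1}X_iY_i$, with metric tensor $\eta$, and write $X^2=X\cdot X$. Let $e=(1,0,\dots,0)$.

To a vector variable $X$ of *weight* $m$ attach the operators
$$A\cdot X,\qquad E=X\cdot\partial+m,\qquad M_{\mu\nu}=X_\mu\partial_\nu-X_\nu\partial_\mu,\qquad B_A=2E\,(A\cdot\partial)-(A\cdot X)\Box .$$
They form the standard representation of $\mathfrak g=\mathfrak{so}(2,d)$ by Bessel operators [FK, HKM]. In particular,
$$[B_\mu,B_\nu]=0,\qquad [B_\mu,X_\nu]=2\eta_{\mu\nu}E-2M_{\mu\nu}.$$
If $m=\delta$, these operators preserve the ideal $(X^2)$, and we then take $X$ to be null.

For several vectors we add the generators. A linear map is *equivariant* if it intertwines these sums. The Casimir element
$$\Omega=X^\mu B_\mu+\tfrac12M_{\mu\nu}M^{\mu\nu}-E(E-d)$$
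is equivariant. For one vector it is the scalar $-m(m-d)$.

For two vectors $X_1,X_2$ of weights $m_1,m_2$, put $N=m_1+m_2$ and $\nabla=\partial_{X_1}-\partial_{X_2}$. Collecting the cross terms gives $\Omega=2C_{12}-N(N-d)$, where
$$C_{12}=(X_1\cdot\nabla)(X_2\cdot\nabla)-\tfrac12(X_1\cdot X_2)\nabla^2+(m_1X_2-m_2X_1)\cdot\nabla.\tag{4.1}$$
All coefficients stand to the left of the derivatives.

The operator $C_{12}$ acts along the fibres of $X_1+X_2$. On the fibre $X_1+X_2=e$, put $U=X_1-X_2$ and $\vartheta=U\cdot\partial$. Then
$$C_{12}=\partial_0^2-\tfrac12(1-U^2)\Box-\vartheta(\vartheta+N-1)+(m_1-m_2)\partial_0 .\tag{4.2}$$
For two null vectors, this is the Laplacian of the sphere $\{U_0=0,\ U^2=-1\}$.

Put $h=(1+U^2)/2$ and $\mathcal A=\mathbb C[U_0,U_1,h]$. Take $U_0,U_1,h$ as independent variables and write $\epsilon=U_0\partial_0+U_1\partial_1$. On $\mathcal A$, the operator (4.2) becomes
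$$\begin{aligned}C_\delta^{m_1,m_2}={}&(h-2h^2+U_0^2)\partial_h^2+2\big[(1-h)U_0\partial_0-hU_1\partial_1\big]\partial_h+h\partial_0^2+(1-h)\partial_1^2\\&-\epsilon(\epsilon+N-1)+\big[N-2\delta-2(N-\delta)h\big]\partial_h+(m_1-m_2)(\partial_0+U_0\partial_h).\end{aligned}\tag{4.3}$$

When $X_1,X_2$ lie in the closed forward cone, $(U_0,U_1,h)$ ranges over
$$\mathcal D=\{|U_0|\le h\le1,\ \ U_1^2\le1-2h+U_0^2\}.$$
This set is parametrized by $(x,\gamma)\in[0,1]^2\times[-1,1]$ through
$$U_0=x_1+x_2-1,\qquad h=x_1x_2+(1-x_1)(1-x_2),\qquad U_1=\rho\gamma,\quad\rho=|x_1-x_2|.$$
The *radial* algebra $\mathbb C[U_0,h]$ is the algebra of symmetric polynomials in $x$. On it, (4.3) is the Jacobi operator $L$ with $(b,a,\theta)=(m_1,m_2,\delta)$.

### 4.2. Merging, splitting and scattering

*Merging* two vectors of weights $m_2,m_3$ into one of weight $m_2+m_3$ is the map $(Jf)(X_2,X_3)=f(X_2+X_3)$.

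*Splitting* is defined for $m_2\ge\delta$ and $m_3>\delta$ by $(Sf)(X)=\mathbb Ef(X_2,X-X_2)$, where
$$X_2=\tfrac{r_1+r_2}2X+\tfrac{r_1-r_2}2W .$$
Here $W$ is uniform on the sphere $\{W\cdot X=0,\ W^2=-X^2\}$ and is independent of $(r_1,r_2)\in[0,1]^2$.

* If $m_2>\delta$, then $(r_1,r_2)$ has density proportional to $\prod_ir_i^{m_2-\delta-1}(1-r_i)^{m_3-\delta-1}|r_1-r_2|^{2\delta}$.
* If $m_2=\delta$, then $r_2=0$ and $r_1$ has the law $\operatorname{Beta}(2\delta,m_3-\delta)$.

*Scattering* $\Sigma_u$, for $u\in[-1,1]$, acts on two null vectors. It keeps $X_1+X_2$ fixed and averages over the substitution
$$X_1-X_2\mapsto u(X_1-X_2)+\sqrt{1-u^2}\,W,$$
where $W$ is uniform on $\{W\cdot X_1=W\cdot X_2=0,\ W^2=-2X_1\cdot X_2\}$.

In both cases the odd moments of $W$ vanish, and
$$\mathbb E(A\cdot W)^{2j}=\frac{(1/2)_j}{(\nu/2)_j}\,G(A)^j.\tag{4.4}$$
The data are:

* for splitting, $\nu=d-1$ and $G(A)=(A\cdot X)^2-X^2A^2$;
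* for scattering, $\nu=d-2$ and $G(A)=4(A\cdot X_1)(A\cdot X_2)-2(X_1\cdot X_2)A^2$.

So both operations map polynomials to polynomials. This also defines them at degenerate configurations.

**Lemma 4.1.** *The maps $J$, $S$ and $\Sigma_u$ are equivariant.*

*Proof.* For $J$ this is immediate from the formulas for the generators.

On each fibre, $\Sigma_u$ is a spherical mean and $C_{12}$ is the spherical Laplacian. So on polynomials of bounded degree $\Sigma_u$ is a polynomial in $C_{12}$, and is therefore equivariant.

For $S$, let $\mathcal R_m$ be the Riesz measure on the forward cone, with Laplace transform $(u^2)^{-m}$ [FK, Chapter VII]. It has density proportional to $(X^2)^{m-\delta-1}$ if $m>\delta$, and it is the invariant measure on the null cone if $m=\delta$. Polar coordinates show that $S$ is the conditional expectation for $\mathcal R_{m_2}\otimes\mathcal R_{m_3}$ given the sum. Write $\widehat F(u)=\int e^{-u\cdot X}F\,d\mathcal R_m$. Then
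$$\widehat{S(F_2\otimes F_3)}=\widehat F_2\,\widehat F_3 .$$

We have $B_Ae^{-u\cdot X}=K_A^me^{-u\cdot X}$, where $K_A^m=u^2A\cdot\partial_u-2(A\cdot u)(u\cdot\partial_u+m)$. The expression
$$K_A^m\big((u+v)^2\big)^{-m}=-2m\big((u+v)^2\big)^{-m-1}\,(v^2A\cdot u+u^2A\cdot v)$$
is symmetric in $u,v$. Hence $\int(B_Ae^{-u\cdot X})e^{-v\cdot X}d\mathcal R_m=\int e^{-u\cdot X}B_Ae^{-v\cdot X}d\mathcal R_m$. Differentiating at $v=0$ gives $\widehat{B_AF}=K_A^m\widehat F$ for all polynomials $F$.

The Leibniz rule $K_A^{m_2+m_3}(fg)=(K_A^{m_2}f)g+fK_A^{m_3}g$ now shows that $S$ intertwines the $B_A$. It clearly intertwines the multiplication operators. The remaining generators are obtained from these by commutators. ∎

### 4.3. Real dimension

We apply these operations only to polynomials in the inner products of at most three vectors and, in Section 6, a fixed vector $\mathbf n$ with $\mathbf n^2=-1$. A *configuration* is a list of such inner products, realized by vectors in the closed forward cone that are null where prescribed. The set of configurations does not depend on the large integer $d$. An operator is *Markov* if it fixes $1$ and preserves non-negativity on configurations.

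On these polynomials, the matrix entries of $\Omega$, $C_{12}$, $J$, $S$ and $\Sigma_u$ are rational in $d$ and the weights. For $S$ and $\Sigma_u$ this follows from (4.4) and the rationality of the symmetric moments of $(r_1,r_2)$. For $m_2>\delta$, those moments are determined recursively by $\int Lf=0$. We may therefore take $d$ real, and all the intertwining identities persist.

The operations remain Markov whenever $\nu>2$. Indeed, apart from the vectors being split or scattered, there are at most two others, $A_1$ and $A_2$. Let $G$ also denote the positive semidefinite Gram matrix of $A_1,A_2$ for the form in (4.4). Put
$$(A_1\cdot W,\ A_2\cdot W)=G^{1/2}\omega,\tag{4.5}$$
where $\omega$ lies in the unit disk of $\mathbb R^2$ and has density proportional to $(1-|\omega|^2)^{\nu/2-2}$. This reproduces the moments (4.4) for every real $\nu>2$. Every $\omega$ in the disk produces a configuration, since it does so for large integers $d$.

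## 5. Raising $\alpha$

We treat (P) and (D) together.

* In case (P), put $\widehat{\mathcal D}=\mathcal D$ and $\widehat{\mathcal A}=\mathcal A$, and allow only $l=0$.
* In case (D), take $\beta=0$. Obtain $\widehat{\mathcal D}$ from $\mathcal D$ by adjoining $\zeta$ with $|\zeta|^2=x_1x_2$, and put $\widehat{\mathcal A}=\bigoplus_l\zeta^{(l)}\mathcal A$.

Let $\widehat C^a$ act on $\zeta^{(l)}f$ as $\zeta^{(l)}C_\theta^{b+|l|,a}f$. Its radial eigenfunctions are $\varphi^a_{\lambda,l}=\zeta^{(l)}R_\lambda^{(\alpha,\beta+|l|,\theta)}$. The superscript $b$ in place of $a$ refers to the case $\alpha=\beta$. We write points of $\widehat{\mathcal D}$ as $(y,\gamma)$, where $y$ lies in $[0,1]^2/S_2$ or in $X_2$. The identity point is $o$.

In Sections 5–7 the parameters are *generic*. This means that for each $l$, and for both $\widehat C^a$ and $\widehat C^b$, the numbers $\varepsilon_\lambda$ are pairwise distinct. Since
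$$\varepsilon_\lambda=\sum_i\lambda_i(\lambda_i+\alpha+\beta+|l|+1)+2\theta\lambda_1,$$
this excludes only countably many $\theta$ for given $\alpha,\beta\ge0$.

We use the following principle of [CGL].

> $(*)$ Let $T$ be a Markov operator on radial polynomials that preserves each summand, commutes with $\widehat C^a$, and satisfies $(Tf)(o)=f(z)$. Then $T\varphi^a_{\lambda,l}=\varphi^a_{\lambda,l}(z)\,\varphi^a_{\lambda,l}$.

Indeed, the radial eigenvalues are simple in each summand, and evaluation at $o$ gives the scalar. The functional $f\mapsto(Tf)(x)$ is then the required probability measure $\mu_{x,z}$.

**Proposition 5.1.** *Let $\theta>1$ and $\beta\ge0$. Suppose that for every $y$ there is a Markov operator $T_y$ on $\widehat{\mathcal A}$ that preserves each summand, commutes with $\widehat C^b$, and satisfies $(T_yf)(o)=f(y,1)$. Then (P), respectively (D), holds for $\alpha=\beta$ and for generic $\alpha>\beta+\theta$.*

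*Proof.* We work in dimension $d=2\theta+2$.

*Step 1: diagonalization.* Up to terms that lower the degree, (4.2) equals $\frac12U^2\Box-\vartheta(\vartheta+N-1)$. If $g$ is homogeneous of degree $n-2j$, then
$$\tfrac12U^2\Box\big((U^2)^jg\big)=2j(n-j+\theta)(U^2)^jg+\tfrac12(U^2)^{j+1}\Box g .$$
Filter $\mathcal A$ by the degree $n$ and then by the power $j$ of $U^2$. On the $(n,j)$ quotient, the operator is the scalar $-\varepsilon_{(n-j,j)}$. By genericity,
$$\widehat{\mathcal A}=\bigoplus\mathcal H_{\lambda,l},$$
where $\mathcal H_{\lambda,l}$ is the $(-\varepsilon_\lambda)$-eigenspace of $\widehat C^b$ in $\zeta^{(l)}\mathcal A$. Its radial elements are the multiples of $\varphi^b_{\lambda,l}$.

*Step 2: a Markov multiplier.* Let $\Phi_z$ act on $\mathcal H_{\lambda,l}$ as the scalar $\varphi^b_{\lambda,l}(z)$. We show that $\Phi_z$ is Markov on $\widehat{\mathcal D}$.

Let $\Pi$ average $\gamma$ against the weight $(1-\gamma^2)^{\theta-1}$. Let $\tau_\gamma$ be the classical Gegenbauer translation for this weight. Both operators are Markov, and both are diagonal for the Gegenbauer decomposition
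$$\mathcal A=\bigoplus_j\mathbb C[U_0,h]\,\rho^jC_j^{(\theta-1/2)}(U_1/\rho).$$
For integer $d$ this is the decomposition by $SO(d-1)$-types, which (4.2) preserves. By rationality it is preserved for real $d$. So $\Pi$ and $\tau_\gamma$ commute with $\widehat C^b$.

Let $f\in\mathcal H_{\lambda,l}$. Then $\Pi T_y\tau_\gamma f$ is a radial element of $\mathcal H_{\lambda,l}$. Since $\rho=0$ at $o$, its value there is $(\tau_\gamma f)(y,1)=f(y,\gamma)$. Therefore
$$(\Phi_zf)(y,\gamma)=(\Pi T_y\tau_\gamma f)(z).\tag{5.1}$$
By linearity this holds for all $f$, so $\Phi_z$ is Markov. Restricting to radial functions settles the case $\alpha=\beta$.

*Step 3: a third vector.* Take vectors $X_1,X_2,X_3$ of weights $b+|l|$, $b$ and $a-b>\theta$. In case (D), adjoin $\zeta$ with $|\zeta|^2=X_1^2$, and let all operators act on the coefficient of $\zeta^{(l)}$.

Fix a configuration in which $X_1+X_2$ is timelike. Choose coordinates with $X_1+X_2=re$ and with $X_3$ in the $(0,1)$-plane. Write $X_{1,2}=\frac r2(e\pm U)$ and rescale $\zeta$ by $r$. This defines an affine map from $\widehat{\mathcal D}$ into the configurations, whose image contains the given one. Restriction along this map carries $C_{12}$ to $\widehat C^b$.

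In each summand and in bounded degree, $\Phi_z$ is a polynomial in $\widehat C^b$. Define $\Phi_z^{12}$ as the same polynomial in $C_{12}$. It restricts to $\Phi_z$ along each of the affine maps above. Their images are dense, so $\Phi_z^{12}$ is well defined and Markov. It commutes with the total $\Omega$ and with multiplication by $(X_1+X_2+X_3)^2$, because $C_{12}$ does.

Put $T=S\,\Phi_z^{12}J$, where $X=X_2+X_3$ is the merged vector, of weight $a$. Then $T$ is Markov, and it commutes with $\Omega$ and with $(X_1+X)^2$. So it descends to the quotient $(X_1+X)^2=1$. This quotient is the radial algebra, and on it $T$ commutes with $\widehat C^a$.

At $o$ we have $X=0$, hence $X_2=X_3=0$. Therefore $(Tf)(o)=(\Phi_zf)(o)=f(z)$, and $(*)$ applies. ∎

## 6. The operators $T_y$ for Theorem C

Let $k_2>\frac12$. We now use a different dimension, $d=2k_2+3$. Thus $\delta=k_2+\frac12$ and $b=\delta+\theta$.

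Fix $\mathbf n$ with $\mathbf n^2=-1$, and write $X_i=X_i'+\xi_i\mathbf n$ with $X_i'\perp\mathbf n$. Let $\mathfrak g'\subset\mathfrak g$ be generated by the $A\cdot X$ and $B_A$ with $A\perp\mathbf n$. Its Casimir element $\Omega'$ is given by the formula for $\Omega$, with indices in $\mathbf n^\perp$ and with $d-1$ in place of $d$. On polynomials in inner products it depends polynomially on $d$, so §4.3 applies to it.

Take a null vector $X_1$ of weight $\delta$ and a vector $X_2$ of weight $b$. Put $Y=X_1'+X_2'$ and impose $Y^2=1$. Define
$$U_0=\xi_1,\qquad U_1=\xi_2,\qquad h=Y\cdot X_1'.$$
Then
$$X_1'^2=U_0^2,\qquad X_1'\cdot X_2'=h-U_0^2,\qquad X_2'^2=1-2h+U_0^2 .$$
So the polynomials in the inner products form the algebra $\mathcal A$, and the configurations form exactly the set $\mathcal D$.

**Lemma 6.1.** *On this algebra, $\Omega'=C_\theta^{b,b}+\text{constant}$.*

*Proof.* For $A\perp\mathbf n$, the operator $B_A$ is the Bessel operator of $\mathbf n^\perp$ with weight $m+\xi\partial_\xi$, plus $(A\cdot X')\partial_\xi^2$. Apply (4.1) in $\mathbf n^\perp$ with these weights. Since $\nabla h=Y$ and $2(\delta+b)-(d-1)=2b-1$, we find that $\Omega'$ equals, up to a constant,
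$$\begin{aligned}&(h-2h^2+U_0^2)\partial_h^2+2\big[(1-h)(\delta+U_0\partial_0)-h(b+U_1\partial_1)\big]\partial_h\\&\qquad+h\partial_0^2+(1-h)\partial_1^2-\epsilon(\epsilon+2b-1).\end{aligned}$$
As $\delta=b-\theta$, this is $C_\theta^{b,b}$ from (4.3). ∎

Let $\sigma$ be the reflection $\xi_2\mapsto-\xi_2$ of the second vector alone. It commutes with $\mathfrak g'$. For $y_1\ge y_2$ put $u_i=2y_i-1$.

### 6.1. The case $\theta>k_2+\frac12$

Split the second vector into a null vector $X_2$ of weight $\delta$ and a vector $X_3$ of weight $\theta>\delta$. Define
$$T_y=S\,\Sigma_{u_1}\,\sigma\,\Sigma_{u_2}\,J,\tag{6.1}$$
where the scatterings act on $X_1,X_2$. Since $d-2=2k_2+1>2$, every factor is Markov. Every factor intertwines $\Omega'$ and multiplication by the square of the total component in $\mathbf n^\perp$. So $T_y$ is a Markov operator on $\mathcal A$ that commutes with $C^{b,b}_\theta$.

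To evaluate it at $o$, note that the second vector is zero there. Thus $X_3=0$ throughout. Put $p_1=\xi_1+\xi_2$ and $p_2=\xi_1-\xi_2$. Because $X_1$ and $X_2$ are null,
$$h=\tfrac12(1+p_1p_2),\qquad G(\mathbf n)=4\xi_1\xi_2+2X_1\cdot X_2=1-p_2^2 .$$
So $\Sigma_u$ fixes $p_1$, and if $p_2=1$ it replaces $p_2$ by $u$ with probability one. The reflection $\sigma$ exchanges $p_1$ and $p_2$. Starting from $o$, the pair $(p_1,p_2)$ therefore moves as
$$(1,1)\to(1,u_1)\to(u_1,1)\to(u_1,u_2).$$
The final point has $U_0=y_1+y_2-1$, $U_1=y_1-y_2$ and $h=\frac12(1+u_1u_2)$. This is the point $(y,1)$.

Proposition 5.1 now gives (P) for generic parameters with $k_1>k_3>k_2+\frac12>1$.

### 6.2. The case $k_1=0$, $\theta>k_2$

Here only radial functions are needed, so we keep $X_3$ and the merged vector in $\mathbf n^\perp$. That space has dimension $2k_2+2$, so splitting in it is available for weights greater than $k_2$.

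We change $J$ and $S$ in (6.1) as follows.

* The map $J$ evaluates $f$ at $(X_1,X_2'+X_3)$.
* The map $S$ first averages over $\sigma$. Since $\xi_2^2=X_2'^2$, the result is a polynomial free of $\xi_2$. It then applies splitting in $\mathbf n^\perp$, with weights $k_2+\frac12$ and $\theta$.

On polynomials free of $\xi_2$, the generators of $\mathfrak g'$ for the second vector are those of $\mathbf n^\perp$ with the same weight. So both maps are $\mathfrak g'$-equivariant. They are Markov because $\nu=2k_2+1>2$.

The calculation in Lemma 6.1, without $U_1$, shows that the new $T_y$ commutes with $L$ on $\mathbb C[U_0,h]$. The evaluation at $o$ is unchanged. By $(*)$, property (P) holds for generic $k=(0,k_2,k_3)$ with $k_3>k_2>\frac12$.

## 7. The operators $T_y$ for Theorem B(2)

Here $\beta=0$ and $b=\theta+1$. First let $\theta\ge2$ be an integer. Consider the unit vectors
$$Z=(\zeta,\zeta',v,w)\in\mathbb C\times\mathbb C\times\mathbb C^{\theta+1}\times\mathbb C^{\theta+1}\quad\text{with}\quad\zeta\zeta'+\sum_jv_jw_j=0 .$$
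The unitary maps that preserve this quadratic form are a copy of $O(2\theta+4)$. Let $\mathbf L$ be half the sum of the squares of its standard rotation fields. It commutes with this group and with scalar phases.

Define $\Gamma$ by $\mathbf L(fg)=f\mathbf Lg+g\mathbf Lf+2\Gamma(f,g)$. Let $i\mapsto i'$ be the pairing of coordinates $\zeta\leftrightarrow\zeta'$, $v_j\leftrightarrow w_j$. Then
$$\mathbf LZ_i=-(\theta+\tfrac32)Z_i,\qquad2\Gamma(Z_i,Z_j)=-Z_iZ_j,\qquad2\Gamma(Z_i,\bar Z_j)=\delta_{ij}-\bar Z_{i'}Z_{j'} .$$
For a set $I$ of indices put $p_I=\sum_{i\in I}|Z_i|^2$ and $\pi_I=\sum_{i\in I}Z_iZ_{i'}$. It follows that
$$\begin{gathered}\mathbf Lp_I=|I|-p_{I'}-(2\theta+3)p_I,\qquad\Gamma(p_I,p_K)=p_{I\cap K}-p_Ip_K-\operatorname{Re}(\bar\pi_I\pi_K),\\2\Gamma(Z_i,p_I)=Z_i(1_{i\in I}-p_I)-\bar Z_{i'}\pi_I .\end{gathered}\tag{7.1}$$

Let $H$ be the compact group of the maps
$$Z\mapsto(\zeta,\ e^{2i\psi}\zeta',\ e^{i\psi}uv,\ e^{i\psi}\bar uw),\qquad u\in U(\theta+1),\ \psi\in\mathbb R .$$
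It commutes with $\mathbf L$. Its invariant polynomials are generated by $\zeta$, $\bar\zeta$ and
$$U_0=|\zeta|^2-|\zeta'|^2,\qquad h=|\zeta|^2+|\zeta'|^2,\qquad U_1=|v|^2-|w|^2 .$$
The Gram matrix $G$ of $v$ and $\bar w$ has diagonal entries $\frac12(1-h\pm U_1)$ and off-diagonal entry $-\zeta\zeta'$. The condition $G\ge0$ shows that the invariants range over $\widehat{\mathcal D}$. So the invariant algebra is $\widehat{\mathcal A}$.

By (7.1),
$$\begin{gathered}\Gamma(U_0,U_0)=h-U_0^2,\qquad\Gamma(U_1,U_1)=1-h-U_1^2,\qquad\Gamma(U_0,U_1)=-U_0U_1,\\ \Gamma(h,U_0)=(1-h)U_0,\qquad\Gamma(h,U_1)=-hU_1,\qquad\Gamma(h,h)=h-2h^2+U_0^2,\\ \mathbf LU_0=-2bU_0,\qquad\mathbf LU_1=-2bU_1,\qquad\mathbf Lh=2-(2\theta+4)h,\\ 2\Gamma(\zeta,f)=\zeta\big[\partial_0-\epsilon+(1-2h+U_0)\partial_h\big]f\qquad(f\in\mathcal A).\end{gathered}$$
Comparison with (4.3) shows that on each summand $\zeta^{(l)}\mathcal A$, the operator $\mathbf L$ equals $\widehat C^b$ plus a constant.

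Write $y=((\cos^2t_1,\cos^2t_2),\ e^{i\phi}\cos t_1\cos t_2)$ with $0\le t_1\le t_2\le\pi/2$. Define $g_y$ as follows. Multiply the matrix
$$\begin{pmatrix}\zeta&v_1\\-w_1&\zeta'\end{pmatrix}$$
on the left and right by the real rotations through $t_1$ and $t_2$, leaving the other coordinates fixed. Then multiply $Z$ by $e^{i\phi}$. The first step is unitary and preserves the determinant $\zeta\zeta'+v_1w_1$, so $g_y$ commutes with $\mathbf L$. Put
$$(T_yf)(Z)=\int_Hf(g_y\kappa Z)\,d\kappa .$$

This is a Markov operator on $\widehat{\mathcal A}$. It commutes with scalar phases, so it preserves each summand. It commutes with $\mathbf L$, hence with $\widehat C^b$. The group $H$ fixes $Z=(1,0,0,0)$, which represents $o$. The map $g_y$ sends this vector to one with invariants $(y,1)$. So $(T_yf)(o)=f(y,1)$.

Now we pass to real $\theta$. The function $f\circ g_y$ is a polynomial in $\zeta,\zeta',v_1,w_1$, their conjugates and $U_1$, with coefficients independent of $\theta$. Averaging over $U(\theta+1)$ replaces $(v_1,\bar w_1)$ by $G^{1/2}\omega$, where $\omega$ lies in the unit ball of $\mathbb C^2$ and has density proportional to $(1-|\omega|^2)^{\theta-2}$.

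The resulting moments are polynomial in $G$ and rational in $\theta$. The density is integrable for every real $\theta>1$. As in §4.3, $T_y$ is therefore Markov and satisfies the same identities for all real $\theta>1$. Proposition 5.1 gives (D) for generic parameters with $\theta>1$, and with $\alpha=0$ or $\alpha>\theta$.

## 8. Completion of the proofs

### Regularity

All the configuration spaces are compact once the square of the conserved total vector is normalized to $1$. We include the parameter $y$ or $z$ among the arguments of each kernel; in Section 7 we use $(t_1,t_2,\phi)$.

The following kernels are images of fixed laws under polynomial maps of bounded degree: splitting and scattering, by (4.5); the Gegenbauer operators $\Pi$ and $\tau_\gamma$; and the operator $T_y$ of Section 7. They are regular by Lemma 2.1(1). Merging and reflection are continuous deterministic maps, so they are regular too.

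By (5.1), $\Phi_z$ is regular. On a dense set of configurations, $\Phi_z^{12}$ is an affine image of $\Phi_z$, so it is regular by Lemma 2.1(1). Hence all our product kernels are regular.

### Boundary and non-generic parameters

Every parameter in the "if" parts of Theorems B(2) and C is a limit of the generic parameters treated above. The case $k_1=0$ of Theorem C(2) is contained in C(1). Pass to a subsequence along which the finitely many auxiliary laws converge weakly.

Each operator above is a contraction for the supremum norm. It sends a given polynomial into a finite-dimensional space of continuous functions of all its arguments, and this space does not depend on the multiplicities. So the kernels converge to weakly continuous kernels. These have the same descriptions as before, with the limiting laws, and are therefore regular.

By (2.1), the polynomials depend continuously on the parameters, so the product formula passes to the limit. Lemma 2.1(2) completes the proofs of Theorems B and C. ∎

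### Proof of Corollary E

A rotation through $\pi/4$ exchanges the two classes of reflections of $B_2$. We may thus assume that the multiplicity $k_2$ of the coordinate reflections is at most the other multiplicity $k_3$. Theorem C(1) then applies to $k=(0,k_2,k_3)$. The product formula gives $\|R_\lambda\|_\infty^2\le\|R_\lambda\|_\infty$, so $|R_\lambda|\le1$.

By Weyl invariance, take $t,t',\xi$ in the closed chamber. Let $\mu_n$ be the product measure for the angles $t/n$ and $t'/n$, written in angle variables and dilated by $n$. Since $R_{(1)}=1-\sin^2t_1-\sin^2t_2$, the product formula for $R_{(1)}$ bounds the second moments of the $\mu_n$ uniformly. So a subsequence converges weakly to a probability measure $\mu$.

Choose partitions with $2\lambda^{(n)}/n\to\xi$. The limit transition from Heckman–Opdam functions to Bessel functions [dJ, Theorem 4.12] gives
$$R_{\lambda^{(n)}}\big(\cos^2(t/n)\big)\to\mathcal J(\xi,it),$$
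locally uniformly in $t$. Since $|R_\lambda|\le1$ and the $\mu_n$ are tight, the product formula passes to the limit. ∎
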